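\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\G}{\mathcal{G}}
\newcommand{\grad}{\nabla}
\newcommand{\lamstr}{\lambda^{*}}

\begin{document}

\title[The ergodic problem for weakly coupled systems]
{An elementary approach to the ergodic problem for weakly coupled
viscous Hamilton--Jacobi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorems of Arapostathis,
Biswas and Roychowdhury for the ergodic problem of a weakly coupled system of
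viscous Hamilton--Jacobi equations in $\RN$. The main observation is that, for
coercive sources, every subsolution at the critical value is a solution.
Together with convexity and one local gradient estimate, it replaces the boundary
blow-up solutions and the invariant measures of the original proof. The argument
needs neither strict convexity of the Hamiltonians nor a growth condition on the
gradients of the sources.
\end{abstract}

\keywords{Weakly coupled systems, viscous Hamilton--Jacobi equations,
ergodic problem, critical subsolutions}
\subjclass[2020]{35J47, 35F21, 35B50}

\maketitle

\section{Introduction}

This article concerns the pairs $(\bm u,\lambda)$, with
$\bm u=(u_1,u_2)\in C^2(\RN;\RR^2)$ and $\lambda\in\RR$, that satisfy
\begin{equation}\label{EP}\tag{EP}
\G_i[\bm u]:=-\Delta u_i+H_i(x,\grad u_i)+\alpha_i(x)(u_i-u_j)=f_i(x)-\lambda
\quad\text{in }\RN,\quad i=1,2.
\end{equation}
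Here and below $j=3-i$. Subsolutions and supersolutions are also of class $C^2$,
and satisfy \eqref{EP} with $\le$ and $\ge$, respectively. The following
hypotheses are in force throughout.

\begin{assumption}\label{A1}
The functions $\alpha_i$, $f_i$ and $H_i$ are of class $C^1$, and
$p\mapsto H_i(x,p)$ is convex. There are constants $\alpha_0,C_1>0$ and
$\gamma_1,\gamma_2>1$ such that, for all $x,p\in\RN$,
\begin{gather}
\alpha_0^{-1}\le\alpha_i(x)\le\alpha_0,\qquad |\grad\alpha_i(x)|\le\alpha_0,
\label{alpha}\\
C_1^{-1}|p|^{\gamma_i}-C_1\le H_i(x,p)\le C_1(1+|p|^{\gamma_i}),\qquad
|\grad_xH_i(x,p)|\le C_1(1+|p|^{\gamma_i}).\label{H}
\end{gather}
\end{assumption}

The convex function $H_i(x,\cdot)$ has oscillation at most $C(1+|p|)^{\gamma_i}$
on the ball of radius $1+|p|$ about $p$. Therefore
\begin{equation}\label{Hp}
|\grad_pH_i(x,p)|\le C(1+|p|^{\gamma_i-1}).
\end{equation}
One more condition is used in Theorem~\ref{T3}.

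\begin{assumption}\label{A2}
There are $r_0,C_2>0$ such that $\sup_{B_{r_0}(x)}|f_i|\le C_2(1+|f_i(x)|)$ for
all $x\in\RN$ and $i=1,2$.
\end{assumption}

We write $B_r=B_r(0)$, and $C$ denotes a constant that may change from line to
line. Inequalities between pairs, and expressions such as $\chi(\bm u)$ or
$\bm u+\phi$ with scalar $\chi$ and $\phi$, are understood componentwise.

\subsection{Background and motivation}
The system \eqref{EP} is the Bellman equation for the long-run average cost of a
controlled diffusion that switches between two regimes. Regime $i$ is left at
rate $\alpha_i$, and its running cost is the sum of $f_i$ and the Legendre
transform of $H_i$; see \cite[Section~2.3]{ABR}.

For a single equation in $\RN$, the problem was studied by Bensoussan and Frehse
\cite{BF} for quadratic Hamiltonians, and by Ichihara \cite{I11,I12} and Cirant
\cite{Ci} for more general ones. Barles and Meireles \cite{BM} treated the model
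Hamiltonian $|p|^\gamma$ by PDE methods. For $\gamma<2$ their uniqueness theorem
requires a source that behaves like a power. Arapostathis, Biswas and Caffarelli
\cite{ABC} relaxed this requirement by means of a linear program over
infinitesimally invariant measures. Quaas and Rodr\'{\i}guez-Paredes
\cite[Lemma~2.7]{QR} used state-constraint problems on balls to show that
critical subsolutions of the model equation which are bounded below are unique
up to constants. For the uniqueness of $\lambda$ when $\gamma<2$ they rely on
\cite{ABC}.

The theory for the system \eqref{EP} is due to Arapostathis, Biswas and
Roychowdhury \cite{ABR}, and we know of no other proof of their results. They
solve the system on balls by truncating the Hamiltonians. They obtain a solution
bounded from below as a limit of solutions that blow up on large spheres, which
in turn come from discounted problems with singular sources. For uniqueness they
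extend the linear program of \cite{ABC}, using the associated switching diffusion
and the positivity of its invariant density. None of these constructions is
needed here. The only outside results we use are standard linear elliptic facts,
which are listed in Appendix~\ref{AppB}.

\subsection{Main results}
The critical value is
\begin{equation}\label{lam}
\lamstr=\sup\{\lambda\in\RR:\ \eqref{EP}\text{ has a subsolution }(\bm u,\lambda)\}.
\end{equation}

\begin{theorem}\label{T1}
Suppose that Assumption~\ref{A1} holds and that $f_1,f_2$ are bounded below. Then
$\lamstr$ is finite, and \eqref{EP} has a solution $(\bm u,\lambda)$ if and only
if $\lambda\le\lamstr$.
\end{theorem}

A function is called \emph{coercive} if it tends to $+\infty$ as $|x|\to\infty$.

\begin{theorem}\label{T2}
Suppose that Assumption~\ref{A1} holds and that $f_1,f_2$ are coercive. Then
\eqref{EP} has a solution $(\bm v,\lamstr)$ with $\bm v$ bounded below. Moreover,
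every subsolution $(\bm w,\lamstr)$ is of the form $\bm w=\bm v+c$ with $c\in\RR$.
\end{theorem}

We write $f_1\asymp f_2$ if $C^{-1}f_1\le f_2\le Cf_1$ for some $C>0$.

\begin{theorem}\label{T3}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold, that $f_1,f_2$ are coercive,
and that $f_1\asymp f_2$ outside a compact set. Then every supersolution
$(\bm u,\lambda)$ with $\bm u$ bounded below has $\lambda\ge\lamstr$.
Consequently, if $(\bm u,\lambda)$ and $(\tilde{\bm u},\tilde\lambda)$ are
solutions with $\bm u$ and $\tilde{\bm u}$ bounded below, then
$\lambda=\tilde\lambda=\lamstr$ and $\bm u=\tilde{\bm u}+c$ for some $c\in\RR$.
\end{theorem}

These statements contain \cite[Theorems~1.1--1.3]{ABR}. That paper also assumes
that $H_i$ and its Legendre transform are strictly convex and, for uniqueness,
that $|\grad f_i|\le C(1+|f_i|^{2-1/\gamma_i})$. We do not revisit its
application to optimal control.

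The proofs rest on two ideas. First, a subsolution at $\lamstr$ cannot be strict
anywhere. Otherwise Hopf's barrier would make it strict on a large ball, and
multiplication by $1-\varepsilon$ would then raise $\lambda$. Applied to a smooth
maximum of two subsolutions, this gives both the lower bound and the uniqueness
in Theorem~\ref{T2}. Second, every supersolution $\bm u$ that is bounded below
dominates $c\bm v$ up to an additive constant, where $c\in(0,1)$ does not depend
on $\bm u$. Then $(\bm u-c\bm v)/(1-c)$ is another such supersolution, and its gap
$\lamstr-\lambda$ is multiplied by $1/(1-c)$. Since the gaps are bounded above,
none can be positive.

Both ideas have antecedents. The first is a nonlinear form of the criticality of
linear operators \cite[Chapter~4]{Pi}; compare \cite{I11,I15} and the strict
subsolutions of weak KAM theory \cite{FS}. The second is in the spirit of the
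convexity argument of Marcus and V\'eron \cite{MV}, which passes from
comparability to uniqueness. Concave truncations, controlled by the inequality
$|\grad u|^2\le Cuf$, come from \cite{ABC,ABR}, where they are integrated against
invariant measures; we evaluate them at a single point. The confinement of that
point to a fixed compact set is as in \cite{BM,QR}, and the exhaustion by balls
in the proof of Theorem~\ref{T1} is as in \cite{BM,ABR}.

Section~\ref{S2} proves the three theorems. Appendix~\ref{AppA} establishes the
gradient estimate, and Appendix~\ref{AppB} solves the system on a ball.

\section{Proofs of main results}\label{S2}

We begin with a local estimate, which plays the role of
\cite[Proposition~2.1]{ABR}. It is proved in Appendix~\ref{AppA}.

\begin{proposition}\label{Pgrad}
Let $\bm u\in C^2$ and $\bm g\in C^1$ satisfy $\G[\bm u]=\bm g$ in $B_2(z)$.
Suppose that $g_i\le A$ and $|\grad g_i|\le A$ in $B_1(z)$ for $i=1,2$, where
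$A\ge1$. Then
\[
|\grad u_1|^{\gamma_1}+|\grad u_2|^{\gamma_2}+|u_1-u_2|\le CA
\quad\text{in }B_{1/2}(z),
\]
where $C$ depends only on $N$, $\gamma_1$, $\gamma_2$, $C_1$ and $\alpha_0$.
\end{proposition}

Three elementary properties of $\G$ will be used repeatedly. It is convex:
\begin{equation}\label{conv}
\G[(1-t)\bm v+t\bm w]\le(1-t)\G[\bm v]+t\G[\bm w],\qquad 0\le t\le1,
\end{equation}
and $\G[\bm 0]\le C_1$. Next, if $u_i(x)-w_i(x)$ attains its minimum, over both
variables $x$ and $i$, at an interior point $x$ and the index $i$, then
\begin{equation}\label{touch}
\G_i[\bm u](x)\le\G_i[\bm w](x).
\end{equation}
Indeed, at $x$ the gradients agree, $\Delta u_i\ge\Delta w_i$, and
$u_i-u_j\le w_i-w_j$. Finally, let $\bm d=\bm w-\bm v$, and let $\chi$ be a $C^2$
function with $0\le\chi'\le1$ on an interval containing the values of $d_1$ and
$d_2$. Put
\[
\theta_i=\chi'(d_i),\qquad E_i=\chi(d_j)-\chi(d_i)-\theta_i(d_j-d_i).
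\]
The gradient of $v_i+\chi(d_i)$ is $(1-\theta_i)\grad v_i+\theta_i\grad w_i$, so
the chain rule and the convexity of $H_i$ give
\begin{equation}\label{chain}
\G_i[\bm v+\chi(\bm d)]\le(1-\theta_i)\G_i[\bm v]+\theta_i\G_i[\bm w]
-\chi''(d_i)|\grad d_i|^2-\alpha_iE_i.
\end{equation}
Note that $|E_i|\le|d_1-d_2|\sup\chi'$, and that $E_i\ge0$ if $\chi$ is convex.

The next lemma is a version of the lower bound in \cite[Lemma~2.1]{ABR}.

\begin{lemma}\label{Llow}
Suppose that $\bm f\ge1$ and that $f_i(x)\le Cf_i(y)$ whenever $|x-y|\le1$. If
$(\bm u,\lambda)$ is a supersolution and $\bm u\ge1$, then
$f_i\le Cu_i^{\gamma_i}$ in $\RN$, with $C$ depending also on $\lambda$.
\end{lemma}

\begin{proof}
Fix $x$ and $i$, let $a=u_i(x)$, and let $y$ minimize $u_i+a|\cdot-x|^2$ over
$\RN$. The minimum is at most $a$, so $|y-x|<1$ and $u_i(y)\le a$. Also
$|\grad u_i(y)|\le2a$ and $-\Delta u_i(y)\le2Na$. Hence
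\[
f_i(y)-\lambda\le2Na+C_1\bigl(1+(2a)^{\gamma_i}\bigr)+\alpha_0a,
\]
and $f_i(x)\le Cf_i(y)\le Ca^{\gamma_i}$.
\end{proof}

\subsection{Uniqueness}
The following two lemmas use only \eqref{conv}, \eqref{chain} and the definition
of $\lamstr$.

\begin{lemma}\label{Lcrit}
If $f_1,f_2$ are coercive, then every subsolution $(\bm v,\lamstr)$ is a solution.
\end{lemma}

\begin{proof}
Suppose that one of the inequalities is strict somewhere, say the first one at
the origin. Add to $v_1$ a small smooth function $\psi\ge0$, with $\psi(0)>0$,
compactly supported in the open set where that inequality is strict. It remains
strict there, and $\G_2[\bm v]$ decreases by $\alpha_2\psi$. So we may assume
that both inequalities are strict on some $\bar B_r$.

Choose $R>r$ such that $\bm f-\lamstr\ge C_1+1$ outside $B_R$. Let $\Lambda$ bound
$|\grad_pH_i(x,p)|$ for $|x|\le2R$, $|p-\grad v_i(x)|\le1$ and $i=1,2$. Put
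$s=(4R^2-|x|^2)_+$ and $\phi=s^k$. For large $k\ge3$,
\[
-\Delta\phi+\Lambda|\grad\phi|
=2ks^{k-2}\bigl(Ns+\Lambda s|x|-2(k-1)|x|^2\bigr)<0
\quad\text{when }r\le|x|<2R.
\]
For small $t>0$, the pair $\bm w=\bm v+t\phi$ satisfies
$\G[\bm w]\le\G[\bm v]+t(-\Delta\phi+\Lambda|\grad\phi|)$. Hence, for $t$ small
enough, $(\bm w,\lamstr)$ is a subsolution that is strict on $\bar B_R$. By
\eqref{conv}, for small $\varepsilon>0$,
\[
\G[(1-\varepsilon)\bm w]\le(1-\varepsilon)\G[\bm w]+\varepsilon C_1
\le\bm f-\lamstr-\varepsilon\quad\text{in }\RN.
\]
The last inequality holds on $\bar B_R$ by strictness and compactness, and outside
$B_R$ by the choice of $R$. This contradicts \eqref{lam}.
\end{proof}

\begin{lemma}\label{Lmax}
Let $f_1,f_2$ be coercive, let $(\bm v,\lamstr)$ be a subsolution, and let
$\bm w\in C^2(\RN;\RR^2)$.
\begin{enumerate}
\item[(a)] If $\G[\bm w]\le\bm f-\lamstr$ outside a compact set, then
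$\bm w-\bm v$ is bounded above.
\item[(b)] If $\G[\bm w]\le\bm f-\lamstr$ in $\RN$, then $\bm w=\bm v+c$ for some
$c\in\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bm d=\bm w-\bm v$. In case (a), let $K\ne\emptyset$ be a compact set outside
which the inequality holds, and let $m=\max_i\max_Kd_i$. Take $\chi\in C^2(\RR)$
with $\chi=0$ on $(-\infty,m]$, $\chi''>0$ on $(m,\infty)$, and $\chi'\le1$. Then
$\theta_i=0$ on $K$. In case (b), take $\chi(t)=\log(1+e^t)$. In both cases
\eqref{chain} gives
\[
\G_i[\bm v+\chi(\bm d)]\le f_i-\lamstr-\chi''(d_i)|\grad d_i|^2
\quad\text{in }\RN.
\]
By Lemma~\ref{Lcrit}, $\chi''(d_i)|\grad d_i|^2\equiv0$. In case (a) it follows
that $\chi(d_i)$ has zero gradient. Since it vanishes on $K$, it vanishes
identically, and so $d_i\le m$. In case (b), $d_1$ and $d_2$ are constant. Both
$\bm v$ and $\bm w$ are solutions by Lemma~\ref{Lcrit}, and subtracting their
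first equations gives $d_1=d_2$.
\end{proof}

We now take Theorem~\ref{T2} for granted. Its proof in Section~\ref{Sex} does not
use Theorem~\ref{T3}.

\begin{proof}[Proof of Theorem~\ref{T3}]
Adding a constant to $\bm f$ shifts $\lambda$ and $\lamstr$ equally, so we may
assume that $\bm f\ge1$. Iterating Assumption~\ref{A2} and using $f_1\asymp f_2$,
we get
\begin{equation}\label{slow}
f_i(x)\le Cf_k(y)\qquad\text{for }|x-y|\le2\text{ and }i,k\in\{1,2\}.
\end{equation}
Let $(\bm v,\lamstr)$ be the solution given by Theorem~\ref{T2}.

\smallskip
\noindent\textbf{Step 1.} \emph{There is $\bm V\in C^2(\RN;\RR^2)$ such that
$\bm V\ge1$, $\bm v-\bm V$ is bounded above, and}
\begin{equation}\label{V}
\G_i[\bm V]+\frac{2|\grad V_i|^2}{V_i}+\alpha_0|V_1-V_2|\le Mf_i,\qquad i=1,2,
\end{equation}
\emph{for some constant $M\ge1$.}

Let $F$ be a large multiple of the convolution of $f_1$ with a standard mollifier
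supported in $B_1$. By \eqref{slow},
\[
2f_i\le F\le Cf_i,\qquad|\grad F|\le CF.
\]
Let $\mu$ be the critical value for the source $(F,F)$, and let $\bm V\ge1$ be a
corresponding solution from Theorem~\ref{T2}. Since
$\G[\bm v]=\bm f-\lamstr\le F-\mu$ outside a compact set, Lemma~\ref{Lmax}(a),
applied to that source, shows that $\bm v-\bm V$ is bounded above.
Proposition~\ref{Pgrad} with $A=CF(z)$ and Lemma~\ref{Llow} give
\[
|\grad V_i|^{\gamma_i}+|V_1-V_2|\le CF,\qquad F^{1/\gamma_i}\le CV_i.
\]
Thus $|\grad V_i|^2\le CF^{2/\gamma_i}\le CV_iF$, and \eqref{V} follows.

\smallskip
\noindent\textbf{Step 2.} \emph{Let $c=1/(2M+2C_1)$. If $(\bm u,\lambda)$ is a
supersolution with $\bm u$ bounded below, then $\lambda\ge-C_1$, and
$\bm u-c\bm v$ is bounded below.}

For $r,t>0$ let $\chi_r(t)=c\,rt/(r+t)$. Then $0\le\chi_r'\le c$ and
$|\chi_r''(t)|\le2c/t$. Also $\chi_r(t)\le c\min\{r,t\}$, and $\chi_r(t)\to ct$ as
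$r\to\infty$. We apply \eqref{chain} to the pairs $\bm 0$ and $\bm V$. By
\eqref{V} we have $\G_i[\bm V]\le Mf_i$ and
$2|\grad V_i|^2/V_i+\alpha_0|V_1-V_2|\le Mf_i-\G_i[\bm V]$. Since
$\G_i[\bm V]=F-\mu$ is bounded below, we may enlarge $M$ once, before fixing $c$,
so that \eqref{V} holds with $|\G_i[\bm V]|$ in place of $\G_i[\bm V]$. Then
\begin{equation}\label{trunc}
\G_i[\chi_r(\bm V)]\le C_1+c\Bigl(|\G_i[\bm V]|+\frac{2|\grad V_i|^2}{V_i}
+\alpha_0|V_1-V_2|\Bigr)\le C_1+\tfrac12f_i.
\end{equation}
We may assume that $\bm u\ge1$. Then $u_1,u_2$ are coercive by Lemma~\ref{Llow},
while $\chi_r(\bm V)$ is bounded. So $\bm u-\chi_r(\bm V)$ attains its minimum at
some $(x,i)$. By \eqref{touch} and \eqref{trunc},
$f_i(x)-\lambda\le C_1+\frac12f_i(x)$. Therefore $\lambda\ge-C_1$, and $x$ lies in
the compact set
\[
K=\{\min(f_1,f_2)\le2(C_1+\lambda)\},
\]
which does not depend on $r$. It follows that
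\[
\bm u-\chi_r(\bm V)\ge\min_k\min_K\,(u_k-cV_k)\quad\text{in }\RN.
\]
Letting $r\to\infty$ shows that $\bm u-c\bm V$ is bounded below. By Step~1, so is
$\bm u-c\bm v$.

\smallskip
\noindent\textbf{Step 3.} Let $(\bm u,\lambda)$ be as in Step~2, and put
\[
\bm u'=\frac{\bm u-c\bm v}{1-c},\qquad\lambda'=\frac{\lambda-c\lamstr}{1-c}.
\]
By \eqref{conv},
$\bm f-\lambda\le\G[\bm u]\le c(\bm f-\lamstr)+(1-c)\G[\bm u']$. So
$(\bm u',\lambda')$ is a supersolution, and $\bm u'$ is bounded below by Step~2.
Moreover $\lamstr-\lambda'=(\lamstr-\lambda)/(1-c)$. Repeating the construction
$n$ times and using the first assertion of Step~2, we find
\[
(1-c)^{-n}(\lamstr-\lambda)\le\lamstr+C_1\quad\text{for all }n.
\]
Hence $\lambda\ge\lamstr$. If $(\bm u,\lambda)$ is a solution, then also
$\lambda\le\lamstr$ by \eqref{lam}, and $\bm u-\bm v$ is constant by
Theorem~\ref{T2}.
\end{proof}

\begin{remark}
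The hypothesis $f_1\asymp f_2$ enters only in Step~1. In
\cite[Theorem~2.2]{ABR} it is replaced by the condition that, after adding a
constant, $f_i\asymp\langle x\rangle^{\beta_i}$, where
$\langle x\rangle=(1+|x|^2)^{1/2}$, $\beta_i>1$, and
\[
\frac{\max(\beta_1,\beta_2)}{\gamma_i}\le\frac{\beta_i(\gamma_i+1)}{2\gamma_i}
\le\min(\beta_1,\beta_2)-1,\qquad i=1,2.
\]
The same proof covers this case. Replace $(F,F)$ by a large multiple of
$(\langle x\rangle^{\beta_1},\langle x\rangle^{\beta_2})$.
Proposition~\ref{Pgrad} and Lemma~\ref{Llow} give
$|\grad V_i|\le C\langle x\rangle^{\beta_i(\gamma_i+1)/(2\gamma_i)}$ and
$\langle x\rangle^{\beta_i/\gamma_i}\le CV_i$. Hence $|\grad V_i|^2\le CV_if_i$.
Integrating the gradient bound along rays gives
$V_1+V_2\le C\min(f_1,f_2)$. So \eqref{V} holds, and Steps~2 and~3 are unchanged.
\end{remark}

\subsection{Existence}\label{Sex}

\begin{proof}[Proof of Theorem~\ref{T1}]
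The pair $\bm 0$ is a subsolution for $\lambda=\min_i\inf f_i-C_1$, so
$\lamstr>-\infty$. Let $\lambda<\lamstr$ and $R>0$. Mollifying a subsolution with
a larger eigenvalue, we obtain a smooth $\bm v$ with $\G[\bm v]<\bm f-\lambda$ on
$\bar B_R$. By Proposition~\ref{Pball}, the system $\G[\bm u]=\bm f-\lambda$ has a
$C^2$ solution in $B_R$.

If $0\le\lambda<\lamstr$ and $R=2$, then Proposition~\ref{Pgrad} applies to this
solution with $A$ independent of $\lambda$. Integrating the first equation over
$B_{1/2}$ and using the divergence theorem then bounds $\lambda$ from above. Thus
$\lamstr<\infty$.

Now let $\lambda\le\lamstr$. Let $\bm u^n$ solve
$\G[\bm u^n]=\bm f-\lambda+1/n$ in $B_n$, and subtract a constant so that
$u^n_1(0)=0$. On each compact set, Proposition~\ref{Pgrad} bounds $\grad\bm u^n$
and $u_1^n-u_2^n$ uniformly for large $n$. Hence it bounds $\bm u^n$ and
$\Delta\bm u^n$. Interior estimates, stated as (L2) in Appendix~\ref{AppB}, bound
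the sequence in $C^{1,a}_{\rm loc}$ and then in $C^{2,a}_{\rm loc}$, for
$0<a<1$. A subsequence converges in $C^2_{\rm loc}$ to a solution of \eqref{EP}.
For $\lambda>\lamstr$ there is no solution, by \eqref{lam}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Theorem~\ref{T1} provides a solution $(\bm v,\lamstr)$. Outside a compact set we
have $\G[\bm 0]\le C_1\le\bm f-\lamstr$. So $\bm v$ is bounded below, by
Lemma~\ref{Lmax}(a) with $\bm w=\bm 0$. The last assertion is
Lemma~\ref{Lmax}(b).
\end{proof}

\appendix

\section{Proof of Proposition~\ref{Pgrad}}\label{AppA}

We use Bernstein's method, as in \cite{LL,I12,ABR}. The pointwise computation is
stated separately because it is needed again in Appendix~\ref{AppB}. Let
$\gamma=\min(\gamma_1,\gamma_2)$ and $\kappa=\gamma/(\gamma-1)$, so that
$\kappa\ge\gamma_i/(\gamma_i-1)$ for $i=1,2$.

\begin{lemma}\label{Lbern}
Let $\rho\equiv1$ or $\rho(x)=1-|x|^2$. Suppose that $\rho(y)>0$, and that
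$\bm u\in C^2$ and $\bm g\in C^1$ satisfy $\G[\bm u]=\bm g$ near $y$. If
$\rho^\kappa|\grad u_i|^{\gamma_i}$ has a local maximum at $y$, then at that point
\[
|\grad u_i|^{\gamma_i}\le C\bigl(\rho^{-\kappa}+(g_i)_++|\grad g_i|
+|u_1-u_2|+|\grad u_1|+|\grad u_2|\bigr),
\]
where $C$ depends only on $N$, $\gamma_1$, $\gamma_2$, $C_1$ and $\alpha_0$.
\end{lemma}

\begin{proof}
We may assume that $P:=|\grad u_i(y)|\ge1$. Put $h=g_i-\alpha_i(u_i-u_j)$ and
$W=|\grad u_i|^2$. The function $\Delta u_i=H_i(x,\grad u_i)-h$ is of class $C^1$.
Mollifying $u_i$, we see that the distributional Laplacian of $W\in C^1$ is the
continuous function
\[
\Delta W=2|D^2u_i|^2+2\grad u_i\cdot\grad\Delta u_i
=2|D^2u_i|^2+2\grad u_i\cdot(\grad_xH_i-\grad h)+\grad_pH_i\cdot\grad W.
\]
The smooth function $\Psi=P^2(\rho(y)/\rho)^{2\kappa/\gamma_i}$ touches $W$ from
above at $y$. Thus, at $y$,
\[
|\grad W|=|\grad\Psi|\le CP^2/\rho,\qquad\Delta W\le\Delta\Psi\le CP^2/\rho^2.
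\]
Here $\Delta W\le\Delta\Psi$ because otherwise $W-\Psi$ would be strictly
subharmonic near its maximum point. Using \eqref{H}, \eqref{Hp} and $\rho\le1$, we
obtain
\[
(\Delta u_i)^2\le N|D^2u_i|^2
\le C\bigl(P^2/\rho^2+P^{\gamma_i+1}/\rho+P|\grad h|\bigr).
\]
The equation and the lower bound for $H_i$ now give
\[
P^{\gamma_i}\le C(1+h_++|\Delta u_i|)
\le C\bigl(h_++|\grad h|+P/\rho+P^{\gamma_i/2}(P/\rho)^{1/2}\bigr).
\]
By Young's inequality, $P^{\gamma_i}\le C(h_++|\grad h|+P/\rho)$. A second
application gives $P^{\gamma_i}\le C(h_++|\grad h|+\rho^{-\kappa})$. The claim
follows from the definition of $h$ and \eqref{alpha}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pgrad}]
We may take $z=0$. For $\frac12\le s\le1$ let
\[
Q_s=1+\max_i\max_{\bar B_s}|\grad u_i|^{\gamma_i},
\]
so that $|\grad u_i|\le Q_s^{1/\gamma}$ on $\bar B_s$. Integrate the $i$th
equation over $B_s$. The divergence theorem and $H_i\ge-C_1$ give
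\[
\int_{B_s}\alpha_i(u_i-u_j)\,dx\le C(A+Q_s^{1/\gamma}).
\]
So $u_i-u_j\le C(A+Q_s^{1/\gamma})$ at some point of $B_s$. The oscillation of
$u_i-u_j$ on $\bar B_s$ is at most $4Q_s^{1/\gamma}$. Taking $i=1,2$, we conclude
that
\begin{equation}\label{diff}
|u_1-u_2|\le C(A+Q_s^{1/\gamma})\quad\text{on }\bar B_s.
\end{equation}

Let $\rho=1-|x|^2$, and let $(y,i)$, with $|y|<1$, maximize
$\rho^\kappa|\grad u_i|^{\gamma_i}$ over $\bar B_1\times\{1,2\}$. Take
$s=\max(|y|,\frac12)$. On $\bar B_s$ we have $\rho\ge\frac34\rho(y)$. Hence
maximality, Lemma~\ref{Lbern} and \eqref{diff} yield
\[
Q_s\le1+(4/3)^\kappa|\grad u_i(y)|^{\gamma_i}
\le C\bigl(\rho(y)^{-\kappa}+A+Q_s^{1/\gamma}\bigr).
\]
Since $\gamma>1$, the last term can be absorbed, and $\rho(y)^\kappa Q_s\le CA$.
The weighted maximum is therefore at most $CA$, which gives $Q_{1/2}\le CA$. Now
\eqref{diff} with $s=\frac12$ finishes the proof.
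\end{proof}

\section{Existence in a ball}\label{AppB}

Let $B=B_R$ and $q>N$. We use the following facts from
\cite[Chapters~4, 7 and~9]{GT}.
\begin{itemize}
\item[(L1)] The Laplacian is an isomorphism from
$W^{2,q}(B)\cap W_0^{1,q}(B)$ onto $L^q(B)$. The former space embeds compactly in
$C^{1,a}(\bar B)$ for $0<a<1-N/q$.
\item[(L2)] For $0<a<1$, local bounds on $|w|$ and $|\Delta w|$ give local
$C^{1,a}$ bounds on $w$. If moreover $\Delta w\in C^{0,a}_{\rm loc}$, then
$w\in C^{2,a}_{\rm loc}$, with the corresponding bounds.
\item[(L3)] Let $b$ and $\alpha\ge0$ be bounded. If $0\le w\in W^{2,q}(B)$
satisfies $-\Delta w+b\cdot\grad w+\alpha w\ge0$ a.e.\ and vanishes at a point of
$B$, then $w\equiv0$.
\end{itemize}

\begin{proposition}\label{Pball}
Let $\bm v\in C^\infty(\bar B;\RR^2)$ and $\bm g\in C^1(\bar B;\RR^2)$ satisfy
$\G[\bm v]<\bm g$ on $\bar B$. Then $\G[\bm u]=\bm g$ has a solution
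$\bm u\in C^2(B;\RR^2)$.
\end{proposition}

\begin{proof}
We use the method of continuity. Let $X=(W^{2,q}(B)\cap W^{1,q}_0(B))^2$ and
$\bm g^t=(1-t)\G[\bm v]+t\bm g$. The functions $\bm g^t$ are bounded in
$C^1(\bar B)$ for $0\le t\le1$. Let $T$ be the set of $t\in[0,1]$ for which
$\G[\bm v+\bm w]=\bm g^t$ has a solution $\bm w\in X$. Any such solution is of
class $C^2$ in $B$, by (L1) and (L2). Since $0\in T$, it suffices to show that $T$
is open and closed in $[0,1]$.

\smallskip
\noindent\textbf{Step 1.} \emph{$T$ is open.} By (L1), the map
$\bm w\mapsto\G[\bm v+\bm w]$ is of class $C^1$ from $X$ to $L^q(B)^2$. Its
derivative has the form
\[
(L\bm z)_i=-\Delta z_i+b_i\cdot\grad z_i+\alpha_i(z_i-z_j)
\]
with bounded $b_i$, and is a compact perturbation of an isomorphism. Suppose that
$L\bm z=0$, and that $m=\max_k\max_{\bar B}z_k$ is positive and attained by $z_i$.
Then
\[
(-\Delta+b_i\cdot\grad+\alpha_i)(m-z_i)=\alpha_i(m-z_j)\ge0.
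\]
By (L3), $z_i\equiv m$, contrary to the boundary condition. The same applies to
$-\bm z$, so $L$ is injective and hence invertible. The inverse function theorem
shows that $T$ is open.

\smallskip
\noindent\textbf{Step 2.} \emph{$T$ is closed.} Let $\bm u=\bm v+\bm w$ be a
solution for some $t>0$, and let $\phi=K(R^2-|x|^2)$. Since $H_i\ge-C_1$, we can
fix $K$, independent of $t$, so large that
\[
\G[\bm v]<\bm g^t<\G[\bm v+\phi]\quad\text{in }B.
\]
By \eqref{touch}, neither $\bm w$ nor $\phi-\bm w$ has a negative minimum. Thus
$0\le\bm w\le\phi$. This bounds $\bm u$ on $\bar B$ and $\grad\bm u$ on
$\partial B$.

Let $Q=1+\max_i\max_{\bar B}|\grad u_i|^{\gamma_i}$. If the maximum is attained on
$\partial B$, then $Q\le C$. Otherwise Lemma~\ref{Lbern} with $\rho\equiv1$ gives
$Q\le CQ^{1/\gamma}$. In either case $Q$ is bounded independently of $t$. The
equation then bounds $\Delta\bm w$, and (L1) bounds $\bm w$ in $X$. If $t_n\in T$
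and $t_n\to t>0$, a subsequence of the corresponding solutions converges weakly in
$X$ and strongly in $C^1(\bar B)$. Its limit is a solution for $t$.
\end{proof}

\end{document}
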